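# A Quantum Switch Outperforms Every Fixed-Order Circuit in Noisy Grover Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srivastava, Pati, Chakrabarty and Bhattacharya used quantum switches and post-selection to improve on Grover's algorithm under depolarizing noise. We show that a switch improves on every fixed-order search algorithm, with no post-selection. We switch the noisy oracle calls themselves. The environment then learns which call failed but not when it was used, so branches with different fault times can be merged. Consider $N$ items, order $\sqrt N$ calls and $\mu$ expected faults. For every such budget and every $\mu>0$, one switch gives a lower failure probability than any fixed-order circuit, with fewer calls. For a suitable budget, the switch fails with probability $O(\mu^2)$, while every fixed-order circuit fails with probability $\Omega(\mu)$. At Grover's own budget and small $\mu$, the optimal failure probability is $\mu/8$ in fixed order and $\kappa\mu$ with quantum control of the order, for an explicit $\kappa<1/16$. Finally, no process matrix retains the quadratic speedup under stronger noise.

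## I. Introduction

Grover's algorithm finds a marked item among $N$ with about $(\pi/4)\sqrt N$ oracle calls [1], and no circuit does better [2]. Noise at a constant rate can remove this speedup [3, 4]. For an oracle depolarized with probability $p\le0.99$, Rosmanis showed that search takes $\tilde\Theta(\max\{\sqrt N,pN\})$ calls, even when all other operations are perfect [5]. Agarwal, Rao and Song extended the lower bound to general Boolean functions [6]. These results assume a fixed order of calls.

The quantum switch [7] applies two channels in a superposition of their orders. It belongs to the quantum circuits with quantum control of causal order (QC-QCs) [8], which in turn are process matrices [9]. With a few uses of noisy channels, such strategies can beat all fixed-order ones in discrimination and metrology [10, 11]. With many identical uses, there are strong negative results. The advantage in single-parameter metrology vanishes asymptotically [12, 13], and QC-QCs gain nothing from copies of a unitary oracle [14].

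Srivastava et al. [15] brought the switch to noisy search. They split the noise of each Grover iteration into two channels, switch these, and post-select the control qubits. Their benchmark is the unmodified noisy algorithm. This leaves open whether a switch helps when all runs count and the competitor is the best ordinary circuit.

We prove that it does, throughout the regime in which the number of calls is of order $\sqrt N$ and the expected number of faults is a constant $\mu$ (Theorem 1). The ratio of the failure probabilities can be arbitrarily large (Theorem 2). At Grover's budget we find both optima to first order in $\mu$ (Theorem 3):

| Strategy with $(\pi/4)\sqrt N$ calls, $N\to\infty$ | Failure probability |
|---|---|
| Noisy Grover, or either framework of Ref. [15] | $1-e^{-\mu}\sim\mu$ |
| Best fixed-order circuit | $\sim\mu/8$ |
| Best QC-QC | $\sim\kappa\mu$, with $0<\kappa<1/16$ |

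We also extend the $\Omega(pN)$ bound to all process matrices (Theorem 4).

Our lower bounds for circuits purify the marked item as in the adversary method [16], and build on Rosmanis's distinction between progress exposed to a call and progress shielded from it [5]. Feeding only part of a stored amplitude into each call resembles the catalysts of Ref. [17]. The new ingredient is the merging of branches with different fault times.

Section II fixes the model. Section III characterizes the best fixed-order circuit. Section IV gives two frameworks for using switches, and the general limit. Section V concludes, and the Appendix contains the detailed calculations.

## II. Related Concepts

### A. Grover's search algorithm

Let $x\in\{1,\dots,N\}$ be marked, let $O_x=I-2|x\rangle\langle x|$, and let $\sigma$ be the uniform superposition. Define $\theta$, $\delta$ and a unit vector $\nu\perp\sigma$ by
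$$\sin\theta=N^{-1/2},\qquad \delta=2\theta,\qquad |x\rangle=\sin\theta\,\sigma+\cos\theta\,\nu .$$
The Grover operator $(2|\sigma\rangle\langle\sigma|-I)O_x$ rotates $\sigma$ towards $\nu$ by $\delta$. We therefore say that a call takes *time* $\delta$. Failure probabilities are averaged over $x$, although our protocols attain their bounds for every $x$.

### B. Noise modeled as a depolarizing channel

One call is the channel
$$\mathcal N_x(\rho)=(1-p)\,O_x\rho O_x+p\,\mathrm{Tr}[\rho]\,I/N. \tag{1}$$
This is the noise of Ref. [15] with $t=1-p$. As in Ref. [5], all competing strategies have noiseless gates and ancillas. The noise stays attached to the call, since detachable noise could simply be sent to an idle register.

Except in Theorem 4, we take $T$ calls and let $N\to\infty$ with
$$T\delta\to\Theta\in(0,\infty),\qquad pT\to\mu\in(0,\infty). \tag{2}$$
Grover's budget is $\Theta=\pi/2$.

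It is convenient to use the *reporting call*
$$\mathcal R_x(\rho)=(1-p)\,O_x\rho O_x\otimes|0\rangle\langle0|+p\sum_{y=1}^N\langle y|\rho|y\rangle\,|y\rangle\langle y|\otimes|y\rangle\langle y| . \tag{3}$$
A good call reports $0$. A faulty call measures the query and reports the result. We purify each call by an environment holding a copy of its report.

The two calls are interchangeable in regime (2). Depolarizing after a nonzero report turns $\mathcal R_x$ into $\mathcal N_x$ exactly. Conversely, copy the label $y$ coherently to an ancilla, apply $\mathcal N_x$, and test whether the labels agree. If they do, erase the copy and report $0$. Otherwise return the ancilla and report its label. This gives $\mathcal R_x$, except for an unreported fault with probability $p/N$. Any failure probability thus changes by at most $pT/N=o(1)$.

### C. Quantum switch

The switch of two channels with Kraus operators $A_i$ and $B_j$ has Kraus operators
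$$B_jA_i\otimes|0\rangle\langle0|+A_iB_j\otimes|1\rangle\langle1| .$$
The same indices occur in both orders, so a fault belongs to a call and not to a time. We compare four classes of strategies.

- A *fixed-order circuit* interleaves the calls with arbitrary operations, including measurements and feedback.
- A *one-switch circuit* also places two blocks of the circuit in a switch, with one control qubit in $|+\rangle$.
- A *QC-QC* [8] has a quantum register holding the set of calls already used and the next call to use. Each call is used once in every branch. In purified form, the operations between calls are isometries that do not touch the environments.
- A *process matrix* [9] is any family of positive operators that gives normalized outcome probabilities for all choices of $T$ channels.

In Ref. [15], tracing out the control qubits returns the original depolarizing channels. Each control qubit is rejected with probability $\frac12(1-\sqrt t)^2(1-N^{-2})\le p^2/2$. Since $Tp^2\to0$, post-selection has a vanishing effect in regime (2). This gives the first row of the table.

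## III. Noise in Fixed-Order Search

### A. State evolution with error

Let a memory register hold $c\sigma+s\nu$, and let a fresh query register hold $\sigma$. For $\chi\in[0,\pi/2]$ and all $w\perp\sigma$, let $U_\chi$ rotate the vectors $w\otimes\sigma$ and $\sigma\otimes w$ into each other, with
$$U_\chi(w\otimes\sigma)=\sin\chi\;w\otimes\sigma+\cos\chi\;\sigma\otimes w .$$
It is the identity on the orthogonal complement of these vectors, and it does not depend on $x$.

A *step* applies $U_\chi$ and makes a call on the query register. If the report is $0$, it then applies $2|\sigma\rangle\langle\sigma|-I$ to that register, followed by $U_\chi^\dagger$. The choice $\chi=0$ is Grover's iteration with a restart after each fault. Larger $\chi$ is slower but shields part of the progress.

Write $v=(c,s)=|v|(\cos\alpha,\sin\alpha)$ with $c,s\ge0$, and put $\alpha=\pi/2$ if $c=0$. Appendix A shows that, up to negligible errors, a step acts as
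$$\begin{aligned}
\text{good call }G_\chi:&\quad |v|\mapsto|v|,\quad \alpha\mapsto\min\{\alpha+\delta\cos\chi,\ \pi/2\},\\
\text{faulty call }F_\chi:&\quad (c,s)\mapsto(c,\ s\sin\chi).
\end{aligned}\tag{4}$$
The weight lost under $F_\chi$ is the event that the report equals $x$, which leads to success. The cap at $\pi/2$ is a convenience, and the protocols we implement never need it.

A *schedule* chooses each $\chi$ from the history of good and faulty calls. Its *cost* is the expected final value of $c^2$. The least cost with $n$ calls obeys $W_0(v)=c^2$ and
$$W_n(v)=\min_\chi\big[(1-p)W_{n-1}(G_\chi v)+pW_{n-1}(F_\chi v)\big]. \tag{5}$$

**Lemma 1.** (a) $\sqrt{W_n}$ is positively homogeneous and 1-Lipschitz. (b) The conditions $c'\le c$ and $\alpha'\ge\alpha$, taken together, are preserved by both maps. In particular, $W_n$ is nondecreasing in $c$ and nonincreasing in $s$. (c) The minimum in (5) is attained without using the cap.

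*Proof.* Both maps are positively homogeneous and 1-Lipschitz, which gives (a). For (b), $F_\chi$ fixes $c$ and multiplies $\tan\alpha$ by $\sin\chi$. The map $G_\chi$ preserves the order of angles and multiplies $c$ by $[\cos(\delta\cos\chi)-\tan\alpha\sin(\delta\cos\chi)]_+$, which is nonincreasing in $\alpha$. For (c), raise $\chi$ until the rotation ends exactly at $\pi/2$. This keeps $G_\chi v$ and, by (b), does not raise the cost of $F_\chi v$. ∎

An *optimal schedule* will mean one that makes such a choice after every history.

### B. Success probability

**Proposition 1.** The least failure probability of a fixed-order circuit with $T$ calls is $W_T(1,0)+o(1)$.

Appendices A and B prove the two inequalities.

For $\Theta\ge\pi/2$, the histories with at most one fault have a simple description. Let a measurable function $\chi(\tau)$ on $[0,\Theta]$ specify the schedule until the first fault. Put
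$$\alpha(\tau)=\min\Big\{\int_0^\tau\cos\chi,\ \frac\pi2\Big\},\qquad r(\tau)=\min\Big\{\Theta-\tau,\ \frac\pi2\Big\},$$
$$J_0=\cos^2\alpha(\Theta),\qquad J_1=\frac1\Theta\int_0^\Theta(\cos\alpha\cos r-\sin\chi\sin\alpha\sin r)_+^2\,d\tau . \tag{6}$$
The fault-free history costs $J_0$. After a fault, the pair $(\cos\alpha,\sin\chi\sin\alpha)$ can rotate by at most $r$. Histories with one fault therefore cost at least $J_1$ on average, with equality if $\chi=0$ after the fault.

A discrete schedule gives a step function $\chi$, and the discretization error is uniformly $o(1)$ because $\alpha$ and $r$ are Lipschitz. Conversely, any $\chi$ can be approximated in $L^1$ by step functions. Two or more faults occur with probability at most $\mu^2/2+o(1)$. Hence
$$e^{-\mu}\inf_\chi(J_0+\mu J_1)-o(1)\le W_T(1,0)\le\inf_\chi(J_0+\mu J_1)+\frac{\mu^2}2+o(1). \tag{7}$$

## IV. Application of the Quantum Switch to Grover Search

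Now let a control register determine the order of the calls. For a given set of faulty calls, the environments do not record that order. The control and the memory are thus in a coherent state
$$\sum_i|i\rangle(c_i\sigma+s_i\nu)=\Big(\sum_ic_i|i\rangle\Big)\sigma+\Big(\sum_is_i|i\rangle\Big)\nu .$$
The pairs $v_i=(c_i,s_i)$ do not depend on $x$ and can be computed from the reports. Apply one unitary to the control if the memory is $\sigma$, and another if it is orthogonal to $\sigma$, chosen to map the two bracketed vectors to multiples of $|0\rangle$. This *merges* the branches into the single pair
$$\bigoplus_iv_i=\Big(\sqrt{\textstyle\sum_ic_i^2},\ \sqrt{\textstyle\sum_is_i^2}\Big). \tag{8}$$
Merging preserves the current cost. But Grover iterations lower $c^2$ at rate $2cs$, so by the Cauchy–Schwarz inequality the merged pair advances faster, unless all the $v_i$ are parallel.

**Proposition 2.** Consider a protocol made of steps (4) in coherently controlled order and merges (8), which never uses the cap. Define its cost as the expected final value of $\sum_ic_i^2$. With $\lceil N^{1/4}\rceil$ further calls, it can be implemented with failure probability at most its cost plus $o(1)$.

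The proof is in Appendix A.

### A. Framework 1: a single switch

#### 1. State evolution with error

We switch two consecutive blocks of steps. A copy of the control qubit travels with the target and is erased after the switch, so each block can adapt its angles $\chi$ to its position. Suppose that, for a given fault set, the two orders produce $v_1$ and $v_2$. With $n$ calls left, the optimal cost is $\frac12[W_n(v_1)+W_n(v_2)]$ without merging. With merging it is $W_n(\bar v)$, where $\bar v=(\bar c,\bar s)=(v_1\oplus v_2)/\sqrt2$. Since $|v_i|\le1$,
$$\bar c\bar s-\frac{c_1s_1+c_2s_2}2=\frac{(c_1s_2-c_2s_1)^2/4}{\bar c\bar s+(c_1s_1+c_2s_2)/2}\ge\frac{(c_1s_2-c_2s_1)^2}4 . \tag{9}$$

The next lemma is proved in Appendix C. Its constants depend only on $\Theta$ and $\mu$.

**Lemma 2.** There are $\epsilon,r_0>0$ such that the following hold for large $N$.

(a) Under any $T$-call schedule started at $(1,0)$, at every time $c\ge\epsilon$ with probability at least $\epsilon^2$.

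(b) If $|v|\le1$ and $r=n\delta\le r_0$, then $W_n(v)=c^2-2rcs+O(r^2)$.

(c) If also $c\ge\epsilon/2$, an optimal $n$-call schedule from $v$ satisfies $\delta\sum_k(1-\cos\chi_k)=O(r^2)$ along its fault-free history.

#### 2. Success probability

**Theorem 1.** For all $\Theta,\mu>0$ there is $\Delta>0$ with the following property. For large $N$, a one-switch circuit with at most $(1-\Delta)T$ calls has failure probability at least $\Delta$ below that of every fixed-order circuit with $T$ calls.

*Proof.* Choose a small constant $\Lambda$ and then a much smaller constant $\ell$. Divide the $T$ calls into a prefix, a block $A$ of duration $\Lambda$, a block $B$ of duration $\ell$, and a tail of duration $\ell$. Durations are rounded to whole calls. Switch $A$ and $B$, and in both orders follow an optimal schedule as a function of the time-ordered history. Without merging, the cost is exactly $W_T(1,0)$.

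Consider fault sets for which the prefix ends with $c\ge\epsilon$, block $A$ has no fault, and $B$ has exactly one, at position $j$. As $\Lambda$ and $\ell$ are small, $c\ge\epsilon/2$ throughout both blocks.

In the order $AB$ the fault is late. Apply Lemma 2(c) at the start of $B$, where $r=2\ell$. The mean of $\sin^2\chi_j\le2(1-\cos\chi_j)$ over $B$ is $O(\ell)$. For at least half of the positions $j$, the pair leaving the switch therefore has
$$s_1\le\sin\chi_j+\ell=O(\sqrt\ell).$$

In the order $BA$ the fault is early. Apply Lemma 2(c) just after it. The pair rotates by at least $\Lambda-O(\Lambda^2)\ge\Lambda/2$ before leaving the switch, so
$$s_2\ge\tfrac\epsilon2\sin(\Lambda/2)\ge\epsilon\Lambda/5 .$$

For these positions and small $\ell$, we get $c_1s_2-c_2s_1\ge d:=\epsilon^2\Lambda/20$. Merge for exactly these fault sets, and continue optimally. By Lemma 2(b) and (9), each merge lowers the cost by at least $\ell d^2/2-O(\ell^2)\ge\ell d^2/4$. These fault sets have total probability at least
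$$\epsilon^2\,\frac{\ell}{2\delta}\,p(1-p)^T\longrightarrow\frac{\epsilon^2\ell\mu e^{-\mu}}{2\Theta}>0 .$$
The cost is thus below $W_T(1,0)$ by a positive constant.

Dropping the last $\lceil2\Delta T\rceil$ calls of the tail raises the cost by $O(\Delta)$. For small $\Delta$, Propositions 1 and 2 give the claim. ∎

A single switch can also change the order in $\mu$ at which the search fails.

**Theorem 2.** There are $\Theta_*\in(\pi/2,\pi/\sqrt2)$ and $j_*>0$ such that, for $\Theta=\Theta_*$ and $0<\mu\le1$, every fixed-order circuit fails with probability at least $j_*\mu e^{-\mu}-o(1)$, while a one-switch circuit with the same number of calls fails with probability at most $\mu^2/2+o(1)$.

*Proof.* Let $j(\Theta)=\inf_\chi(J_0+J_1)$. This infimum is attained. Indeed, the functions $u=\cos\chi$ form a weakly compact subset of $L^2$, weak convergence of $u$ gives uniform convergence of $\alpha$, and the integrand in (6) is convex in $u$. Rescaling time shows that $j$ is continuous.

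At $\Theta=\pi/2$, the condition $J_0=0$ forces $\chi=0$, and then $J_1=1/8$. Thus $j(\pi/2)>0$. At $\Theta=\pi/\sqrt2$, the choice $\chi=\pi/4$ gives $J_0=J_1=0$, because $\tan(r/\sqrt2)\le(\tan r)/\sqrt2$. So $j$ has a least zero
$$\Theta_1=\pi/2+\tau_0,\qquad 0<\tau_0<2/3 .$$

Let $\chi$ attain this zero, and put $L=0.6\,\tau_0$. On $(\tau_0,2L)$ we have $\cos\alpha\cos r>0$, so $J_1=0$ forces $\sin\chi>0$ almost everywhere there. Hence $\alpha(2L)<2L$. Choose $0<\eta\le0.1\,\tau_0$ with $\alpha(2L+\eta)\le2L$. Set $\Theta_*=\Theta_1-\eta$ and $j_*=j(\Theta_*)>0$. The fixed-order bound follows from (7) and Proposition 1.

For the switch, start with two switched blocks of duration $L$, use $\chi=0$ in both, and merge. There are two cases with at most one fault in these blocks.

*No fault.* The angle is $2L\ge\alpha(2L+\eta)$, and the time left is $\Theta_1-(2L+\eta)$. Continue with the minimizing schedule from its time $2L+\eta$. By Lemma 1(b), histories with at most one further fault contribute $o(1)$.

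*One fault, at time $\tau\in[0,L]$ within its block.* One order gives a pair of length $\cos\tau$ and angle $2L-\tau$. The other gives length $\cos(\tau+L)$ and angle $L-\tau$. The merged angle $\beta$ satisfies
$$\sin^2\beta\ge\frac{\cos^2\tau\,\sin^2(2L-\tau)}{\cos^2\tau+\cos^2(\tau+L)}\ge\frac{\sin^2L}2 .$$
Thus $\beta\ge0.6L=0.36\,\tau_0$. The time left is $\Theta_*-2L\ge\pi/2-0.3\,\tau_0$, which suffices to reach $c=0$ if no further fault occurs.

Up to $o(1)$, only histories with two or more faults have positive cost. An optimal continuation after the merge does at least as well and avoids the cap. Reserving $\lceil N^{1/4}\rceil$ calls changes the cost by $o(1)$, so Proposition 2 completes the proof. ∎

### B. Framework 2: switching every call

#### 1. State evolution with error

Keep the set $K$ of used calls in a quantum register. At each step, choose $j\notin K$ in uniform superposition and use call $j$ with $\chi=0$. Then add $j$ to $K$ and merge over $j$, which erases the register holding $j$. This is a QC-QC. The cap is not used while the elapsed time is at most $\pi/2$.

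After $k$ steps, each set $K$ of size $k$ carries the amplitude $\binom Tk^{-1/2}$ times a pair. If $K$ contains no faulty call, that pair is $(\cos k\delta,\sin k\delta)$. If it contains exactly one, write the pair as $V_k/\sqrt k$. A set of size $k+1$ with one fault is reached in $k$ ways ending in a good call, and in one way ending in the fault. Therefore
$$V_{k+1}=G_0V_k\oplus(\cos k\delta,\,0),\qquad V_0=0. \tag{10}$$

Put $(C_k,S_k)=\sqrt\delta\,V_k$. Then
$$C_k^2+S_k^2=\delta\sum_{i<k}\cos^2i\delta,\qquad S_{k+1}=S_k\cos\delta+C_k\sin\delta .$$
As functions of $\tau=k\delta$, the $S_k$ are uniformly Lipschitz, and every limit solves
$$S'=\sqrt{m-S^2},\qquad S(0)=0,\qquad m(\tau)=\tfrac12(\tau+\sin\tau\cos\tau). \tag{11}$$
The right side is nonincreasing in $S\ge0$. The solution is therefore unique, and it lies above every nonnegative subsolution starting at $0$. Define
$$\kappa=\frac2\pi\big[m(\pi/2)-S(\pi/2)^2\big]=\frac12-\frac2\pi S(\pi/2)^2. \tag{12}$$

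#### 2. Success probability

**Theorem 3.** Let $\Theta=\pi/2$. As $N\to\infty$ and then $\mu\to0$, the least failure probability is $(1/8+o(1))\mu$ for fixed-order circuits and $(\kappa+o(1))\mu$ for QC-QCs. Moreover, $0<\kappa<1/16$.

*Proof.* The choice $\chi=0$ gives $J_0=0$ and $J_1=1/8$. Conversely, $J_0\le\mu$ implies $\int(1-\cos\chi)=O(\sqrt\mu)$. Then $\alpha(\tau)=\tau-O(\sqrt\mu)$ and $\int\sin\chi=O(\mu^{1/4})$, so $J_1\ge1/8-O(\mu^{1/4})$. Equation (7) and Proposition 1 give the fixed-order value.

Run Framework 2 on $T-o(T)$ calls, reserving enough for Proposition 2. The cost tends to $0$ given no fault, and to $\lim C_T^2/(T\delta)=\kappa$ given one fault. The failure probability is thus at most $\kappa\mu+\mu^2/2+o(1)$. Appendix D proves that no QC-QC does better to first order, and Appendix E bounds $\kappa$. ∎

### C. A limit for every causal structure

**Theorem 4.** Let $0<p<1$, and let $N$ and $T$ be arbitrary. Any process matrix with $T$ calls has failure probability $\varepsilon$ satisfying
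$$\sqrt\varepsilon\ \ge\ \frac{1-u}{1+u}-\frac1{\sqrt N},\qquad u=\frac{4(1-p)T}{pN}. \tag{13}$$

The proof is in Appendix F. Bounded-error search thus needs $\Omega(pN)$ calls under any causal structure.

Suppose $T$ is of order $\sqrt N$. If $pT\to\infty$, every strategy fails with probability tending to one. If $pT\to0$, the noise has a vanishing effect. Theorem 1 covers the regime between these two.

## V. Conclusions

A quantum switch mitigates noise in Grover's search beyond what any fixed-order circuit can achieve, and it needs no post-selection. One control qubit gives a strict advantage for all $\Theta,\mu>0$. At a suitable budget it corrects any single fault, which no fixed-order circuit can do. At Grover's budget and small $\mu$, switching every call more than halves the best fixed-order failure probability and is optimal among QC-QCs.

These advantages are asymptotic in $N$ and assume noiseless memory and control. We have not optimized the constants $\Delta$ and $\eta$. It remains open whether general process matrices can improve on $\kappa$.

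## Appendix

### A. Implementing steps and merges

Give each call its own query and report registers. The memory always remains in the span of $\sigma$ and $\nu$.

On the component in which the query register returns to $\sigma$, a good step acts on $(c,s)$ by
$$\begin{pmatrix}\cos\delta&-\cos\chi\sin\delta\\ \cos\chi\sin\delta&\cos\delta\end{pmatrix}.$$
This contraction is within $\delta^2$ of the rotation by $\delta\cos\chi$. The other component has probability $\sin^2\chi\sin^2\delta$. So the probability that some good call fails to return $\sigma$ is at most $T\delta^2=o(1)$.

For $y\ne x$ we have $\langle y|\sigma\rangle=\sin\theta$ and $\langle y|\nu\rangle=-\sin\theta\tan\theta$. Consider the component of a faulty step in which the report is not $x$. Its query, report and environment registers end in $(N-1)^{-1/2}\sum_{y\ne x}|y,y,y\rangle$, and the memory undergoes
$$\begin{pmatrix}\cos\theta&-\cos\chi\sin\theta\\ 0&\sin\chi\cos\theta\end{pmatrix}.$$
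This contraction is within $\delta$ of $F_\chi$. In both cases, the final state of the call's own registers depends neither on $\chi$ nor on when the call was used. Different orders therefore remain coherent.

Fix a set of $f$ faulty calls, and keep the components just described. Each call occurs exactly once in every branch. The final vector is thus linear in the controlled operator attached to each call, and has norm at most one when these operators are contractions. Replacing them one at a time by the ideal maps changes the vector by at most $T\delta^2+f\delta$, whose mean is $o(1)$.

Finally, measure the memory. The amplitude of missing $x$ is $|c\cos\theta-s\sin\theta|$. Hence $x$ lies in the list formed by this outcome and the nonzero reports, except with probability at most the cost plus $o(1)$.

Choose $y'$ outside the list, and test each listed $y$ by a call on $(|y\rangle+|y'\rangle)/\sqrt2$. With probability $1-o(1)$, the $\lceil N^{1/4}\rceil$ extra calls suffice and none is faulty. If $x$ is listed, these tests identify it. This proves Proposition 2.

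Dropping the last $\lceil N^{1/4}\rceil$ steps of a schedule changes its cost by $O(N^{1/4}\delta)=o(1)$. This gives the upper bound in Proposition 1.

### B. Lower bound for fixed-order circuits

Purify the circuit, and hold the marked item in a register $X$ prepared in the uniform superposition. Let $\Pi$ project $X$ onto that state. Let $E=\sum_x|x\rangle\langle x|\otimes|x\rangle\langle x|$ act on $X$ and the query register. Then $\Pi E\Pi=\Pi/N$, so
$$\|\Pi E\|=\sin\theta\le\delta/2,\qquad \|\Pi E\Pi^\perp\|=\sin\theta\cos\theta .$$

A good call applies $I-2E$. At a fault we apply $I-E$, deleting the component whose report equals $x$. The environment keeps that component orthogonal to the rest, so deleting it can only lower the failure probability. All other operations, including the recording of reports, are isometries that do not act on $X$.

For $\|\Psi\|\le1$, put $c=\|\Pi\Psi\|$, $s=\|\Pi^\perp\Psi\|$ and $e=\|E\Pi^\perp\Psi\|\le s$. Subscripts $g$ and $f$ denote values after a good and a faulty call. From $\Pi(I-2E)\Psi=\cos\delta\,\Pi\Psi-2\Pi E\Pi^\perp\Psi$ we get
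$$c_g\ge c\cos\delta-s\sin\delta,\qquad c_g\ge c-\delta e-\delta^2/2,\qquad c_g^2+s_g^2=c^2+s^2. \tag{14}$$
From $\|\Pi E\|\le\delta/2$ and $(I-E)\Psi=\Pi\Psi+(I-E)\Pi^\perp\Psi-E\Pi\Psi$ we get
$$c_f\ge c-\delta/2,\qquad s_f\le\sqrt{s^2-e^2}+\delta/2. \tag{15}$$
If $\{P_y\}$ is the final projective measurement, the success projector $P=\sum_x|x\rangle\langle x|\otimes P_x$ obeys $\Pi P\Pi=\Pi/N$. Therefore
$$\|(I-P)\Psi\|^2\ge\|\Pi\Psi\|^2-\delta\|\Psi\|^2. \tag{16}$$

For each history of good and faulty calls, take the corresponding vector with its factors $\sqrt p$ and $\sqrt{1-p}$ removed. If $n$ calls remain, attach to it the pair
$$\hat v=(c,\hat s),\qquad \hat s=\sqrt{s^2+4n\delta^2}.$$
For large $N$ we have $\hat s\le2$. For $n\ge1$, choose $\cos\chi=e/\hat s$.

By (14), the pair $G_\chi\hat v=(\tilde c,\tilde s)$ satisfies
$$\tilde c\le(c-\delta e+\delta^3/3)_+\le c_g+\delta^2,\qquad \tilde s^2=c^2+\hat s^2-\tilde c^2\ge s_g^2+4(n-1)\delta^2=\hat s_g^2 .$$
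By (15), $F_\chi\hat v=(c,\sqrt{\hat s^2-e^2})$ has first entry at most $c_f+\delta/2$ and second entry at least $\hat s_f-\delta/2$. Lemma 1 and (5) now give
$$W_n(\hat v)\le(1-p)W_{n-1}(\hat v_g)+pW_{n-1}(\hat v_f)+3\delta^2+3p\delta .$$

Iterating over the $T$ calls,
$$W_T(1,2\delta\sqrt T)\le\mathbb E[c_{\rm final}^2]+3T\delta^2+3pT\delta .$$
Since $\delta\sqrt T\to0$, Lemma 1(a) and (16) show that the failure probability is at least $W_T(1,0)-o(1)$. This completes the proof of Proposition 1.

### C. Proof of Lemma 2

(a) Run the same schedule with fault probability $p'=4T\delta^2$, and write $\mathbb E'$ for expectations in that run. Let $e_k=s\cos\chi$ at step $k$. A fault lowers $|v|^2$ by $e_k^2$, so $p'\sum_k\mathbb E'e_k^2\le1$. A call lowers $c$ by at most $\delta e_k+\delta^2$. Hence, for large $N$,
$$\mathbb E'c_{\rm final}\ge1-\delta\sqrt{T/p'}-T\delta^2\ge1/3 .$$

The likelihood ratio of the two fault distributions has second moment
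$$\Big[1+\frac{(p'-p)^2}{p(1-p)}\Big]^T=O(1)$$
under the original distribution. By Cauchy–Schwarz, $\mathbb Ec_{\rm final}^2\ge2\epsilon^2$ for a constant $\epsilon>0$. Since $c\le1$ and $c$ never increases, (a) follows.

(b) During time $r$, the second coordinate stays below $s+r$, so $c$ drops by at most $r(s+r)$. Every history therefore costs between $c^2-2cr(s+r)$ and $c^2$. This gives the lower bound. For the upper bound take $\chi=0$. With probability $q=(1-p)^n=1-O(r)$ there is no fault, and the cost is then $(c\cos r-s\sin r)_+^2\le c^2-2rcs+O(r^2)$.

(c) Take $r_0\le\epsilon/8$. Let $(c(\phi),s(\phi))$ be $v$ rotated by $\phi\le r$. Then $c(\phi)\ge\epsilon/4$ and $s(\phi)\ge s/2+\epsilon\phi/4$. Now let $\phi=\delta\sum_k\cos\chi_k$ be the rotation along the fault-free history. Comparing the optimal schedule with $\chi=0$, using the bounds in (b), gives
$$q\,[c(\phi)^2-c(r)^2]\le2(1-q)\,r(s+r).$$
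On the other hand,
$$c(\phi)^2-c(r)^2=\int_\phi^r2c(\xi)s(\xi)\,d\xi\ge\frac{\epsilon^2}{16}(r-\phi)(s+r).$$
Thus $r-\phi=O(r^2)$. ∎

### D. Lower bound for QC-QCs

Purify the QC-QC and delete reports equal to $x$ as in Appendix B. Let $\Psi_k$ and $\Phi_k$ be the components with zero faults and one fault after $k$ steps, with the factors $\sqrt p$ and $\sqrt{1-p}$ removed. Up to isometries that do not act on $X$,
$$\Psi_{k+1}=(I-2E)\Psi_k,\qquad \Phi_{k+1}=(I-2E)\Phi_k\ \dotplus\ (I-E)\Psi_k . \tag{17}$$
The sum $\dotplus$ is orthogonal, also after applying $\Pi$, because the current call has report $0$ in the first term and a nonzero report in the second.

We may assume that the failure probability is at most $\mu$. Below, $o(1)$ refers to the iterated limit in Theorem 3. Let $c_k,s_k,e_k$ belong to $\Psi_k$.

By (16), $c_T=o(1)$. The first inequality in (14) gives $e_k\le s_k\le\sin k\delta+o(1)$. The second gives $\delta\sum_ke_k\ge1-o(1)$. Since $\delta\sum_k\sin k\delta\to1$, it follows that
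$$\delta\sum_k|e_k^2-\sin^2k\delta|=o(1),\qquad \delta\sum_k(s_k^2-e_k^2)=o(1). \tag{18}$$

Put $m_k=\delta\|\Phi_k\|^2$ and $b_k=\delta\|\Pi^\perp\Phi_k\|^2$. We have $\|(I-E)\Psi_k\|^2=1-e_k^2+O(\delta)$, so $m_k=m(k\delta)+o(1)$ uniformly. Equations (14), (15) and (17) give
$$b_{k+1}-b_k\le2\delta\sqrt{b_k(m_k-b_k)}+\delta(s_k^2-e_k^2)+O(\delta^2).$$
Also $|b_{k+1}-b_k|=O(\delta)$, since $\|\Pi E\|\le\delta/2$.

By the Arzelà–Ascoli theorem and (18), every sequence has a subsequence on which $b_k$ converges uniformly to a Lipschitz function $b$, with $b(0)=0$ and $b'\le2\sqrt{b(m-b)}$. Wherever $b>0$, the function $\sqrt b$ is a subsolution of (11). Hence $b\le S^2$.

By (16), the one-fault component alone contributes a failure probability of at least
$$\frac p\delta(1-p)^{T-1}\,(m_T-b_T-\delta m_T)\ge(\kappa-o(1))\,\mu .$$

### E. Bounds on $\kappa$

For $\tau<\pi/2$ we have $m<\pi/4$, so $\arcsin(S/\sqrt{\pi/4})$ has derivative less than one. Thus $S(\pi/2)^2<\pi/4$ and $\kappa>0$.

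For the upper bound, let $\lambda=0.36$ and $a(\tau)=\tau-\lambda\sin\tau$. The function $\sqrt m\,\sin a$ is a subsolution of (11) if $a'+\frac{m'}{2m}\tan a\le1$, that is, if
$$\cos\tau\,\tan a\le\lambda(\tau+\sin\tau\cos\tau).$$
Put $w=\cos\tau$. Using $\tan y\ge y$ and $\tau\ge\sin\tau$,
$$\tan a\le\frac{(1-\lambda w)\sin\tau}{w+\lambda(1-w^2)},\qquad \tau+\sin\tau\cos\tau\ge(1+w)\sin\tau .$$
It therefore suffices that
$$\lambda(1+w)(w+\lambda-\lambda w^2)-w(1-\lambda w)\ge0\quad\text{on }[0,1].$$
With $z=w-\frac12$, this polynomial equals
$$0.0058-0.0172z+0.396z^2-0.1296z^3\ \ge\ 0.0058-0.0172z+0.33z^2>0 .$$
Hence $S(\pi/2)^2\ge\frac\pi4\cos^2\lambda$. Since $\sin0.36<0.353$, we obtain $\kappa\le\frac12\sin^2(0.36)<1/16$.

### F. Proof of Theorem 4

It suffices to treat the reporting call. Purifying a process matrix gives an output vector that is linear in the operator inserted in each slot. This vector has norm one when all the operators are isometries. It has norm at most one for contractions, since these are components of isometries. The answer is read by a projective measurement $\{P_y\}$ that does not act on the environments.

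Fix $x$, and put $a=\sqrt{1-p}$ and $b=\sqrt p$. For $Z\in\mathbb C^3$, define $V(Z)$ by
$$|y\rangle\mapsto|y\rangle\big(a|0,0\rangle+b|y,y\rangle\big)\quad(y\ne x),\qquad |x\rangle\mapsto|x\rangle\big(Z_1|0,0\rangle+Z_2|x,x\rangle+Z_3|x,*\rangle\big).$$
The last two registers are the report and the environment, and $*$ is a new symbol. Let $\psi(Z)$ be the output when $V(Z)$ fills every slot. At $\zeta=(a,b,0)$, neither $V(\zeta)$ nor $\psi(\zeta)$ depends on $x$.

The polynomial $f(Z)=\langle\psi(\zeta)|\psi(Z)\rangle$ is bounded by one on the unit ball and has $f(\zeta)=1$. It does not depend on $Z_3$, because $\psi(\zeta)$ contains no $*$. Define
$$q_x=\mathrm{Re}\,\frac{d}{d\xi}f(\xi\zeta)\Big|_{\xi=1}\ge0 .$$
The derivative of $V(\xi\zeta)$ is $V(\zeta)|x\rangle\langle x|$, and these operators sum over $x$ to $V(\zeta)$. Multilinearity therefore gives $\sum_xq_x=T$.

The Schwarz–Pick lemma [18] states that a holomorphic map $f$ from the open unit ball to the open unit disc satisfies
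$$\frac{|1-f(Z)\overline{f(Y)}|^2}{(1-|f(Z)|^2)(1-|f(Y)|^2)}\le\frac{|1-\langle Z,Y\rangle|^2}{(1-|Z|^2)(1-|Y|^2)} .$$
If $f$ is not constant, take $Y=\xi\zeta$ and let $\xi\uparrow1$. Using $|1-f|\ge1-|f|$, we obtain
$$\frac{1-|f(Z)|}{1+|f(Z)|}\le q_x\,\frac{|1-\langle Z,\zeta\rangle|^2}{1-|Z|^2}. \tag{19}$$
This also holds if $f\equiv1$.

Take $Z=(-a,z,0)$ with $z=bp/(2-p)$. The right side of (19) is then $u_x=4(1-p)q_x/p$. At $Z'=(-a,z,\sqrt{p-z^2})$, the function $f$ has the same value, and $V(Z')$ is a dilation of $\mathcal R_x$. Thus
$$\frac{1-u_x}{1+u_x}\le|f(Z')|\le\|P_x\psi(\zeta)\|+\|(I-P_x)\psi(Z')\| .$$
Now average over $x$. The mean of $u_x$ is $u$, and the left side is convex in $u_x$. By Cauchy–Schwarz, the means of the two terms on the right are at most $N^{-1/2}$ and $\sqrt\varepsilon$. This proves (13). ∎
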